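\documentclass[10pt]{article}
\usepackage[a4paper, total={5.7in, 9.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\de}{\,\mathrm{d}}

\title{A short proof of large scale one-dimensionality under almost
non-negative Ricci curvature and integral curvature positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cucinotta and Mondino proved that a complete manifold with almost non-negative
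Ricci curvature stays within a controlled distance of an isometrically embedded
interval or circle, provided that the sum of its two smallest Ricci eigenvalues
is uniformly positive on average. In dimension three they obtained two variants
involving the scalar curvature.

We give a short proof of all three statements. The interval is a limit of
diameters of balls, and the circle is a shortest loop on which an explicit
circle-valued function has non-zero degree. The curvature estimates come from a
single weight function. One of the original hypotheses, an integral bound on
the sectional curvature, is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Gromov predicted in \cite{Gr86} that, when the Ricci curvature is non-negative,
uniformly positive scalar curvature costs a manifold two dimensions at large
scales. Proofs of the volume growth form of this prediction have recently
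appeared in \cite{Ge,KZ,An}. When only one dimension is left, a finer
description is available, and it holds under integral hypotheses: Cucinotta and
Mondino \cite{CM} showed that the manifold is then close to a segment, a ray, a
line or a circle sitting isometrically inside it. The purpose of this note is
to simplify the proof of their theorem.

Manifolds are complete, connected, without boundary and of dimension $n\ge2$.
If $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $\Ric$, put
$\R_k:=\lambda_1+\dots+\lambda_k$, so that $\R:=\R_n$ is the scalar curvature.
We write $a\wedge b$ for $\min\{a,b\}$, and integrate against the volume unless
another measure is shown. The analytic ingredient is the following version of
\cite[Theorem 1.1]{CM}; see Definition \ref{D:reg} for regular balls, and
Remark \ref{R:spindle} for the form of the hypothesis in item 1.

\begin{thm}\label{T:int}
Let $1\le k\le n$, $L>0$ and $s\in(0,1)$.
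\begin{enumerate}
\item Suppose that $\Ric_{M_j}\ge-\delta_j$ with $\delta_j\to0$, and that
$(M_j^n,p_j)$ has a pointed Gromov--Hausdorff limit of the form
$\bb R^k\times Y$. Then
\[
\fint_{B_1(p_j)}|\R_k|\wedge L\longrightarrow0 .
\]
If $k=n-1$, this also holds with $\R$ in place of $\R_k$.
\item For each $\epsilon>0$ there is $\delta=\delta(n,s,\epsilon)>0$ such that
$\fint_{B_1(x)}|\R|^s\le\epsilon$ whenever $\Ric_M\ge-\delta$ and
$B_{10}(x)\subset M^n$ is $\delta$-regular.
\end{enumerate}
\end{thm}

The main theorem concerns the following three conditions on $M^n$.
\begin{enumerate}[(i)]
\item\label{c1} $\fint_{B_1(x)}\R_2\wedge L\ge\epsilon$ for all $x\in M$.
\item\label{c2} $n=3$, and $\fint_{B_1(x)}\R\wedge L\ge\epsilon$ for all
$x\in M$.
\item\label{c3} $n=3$, and $\fint_{B_1(x)}|\R|^s\ge\epsilon$ and
$\Vol(B_1(x))\ge v$ for all $x\in M$.
\end{enumerate}

\begin{thm}\label{T:main}
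Given $n\ge2$, $v,\epsilon,L>0$ and $s\in(0,1)$, there are $C,\delta>0$ such
that every $M^n$ with $\Ric\ge-\delta$ satisfying \ref{c1}, \ref{c2} or
\ref{c3} admits a distance preserving map $\phi:I\to M$ with
\[
\sd(x,\phi(I))<C\qquad\text{for all }x\in M,
\]
where $I$ is a circle or a non-degenerate closed interval of $\bb R$, possibly
unbounded.
\end{thm}

This is \cite[Theorem 1.2]{CM}, except that condition \ref{c2} there also
requires $\fint_{B_1(x)}\mathsf{Sec}\wedge0\ge-\delta$. We know of no earlier
proof other than the one in \cite{CM}. We keep its division into two steps:
curvature forbids large tripods, and a space without large tripods is close to
a one-dimensional manifold.

The main simplification is in the second step. In \cite[Section 4]{CM} it takes
about eight pages, which follow nearest point projections along curves, treat
compact and non-compact spaces separately, and analyse a shortest loop passing
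near three marked subsegments. Here it takes one page. A point far from a
diameter yields a triangle on which a truncated distance function, read modulo
a constant, winds once. Since winding numbers are additive, a shortest winding
loop is automatically isometrically embedded. If there is no such point, the
diameters of larger and larger balls converge to the required interval.

In the first step, one weight function and an inequality of the form
$Q\le c\eta^s+Q/2$ replace the good sets, Vitali coverings and infinite
iteration of \cite[Section 3.1]{CM}. The only substantial results quoted are
standard facts of Cheeger--Colding theory, which \cite{CM} also uses. We need
no $\mathsf{RCD}$ theory, and in particular no classification of
one-dimensional spaces.

Several ideas are borrowed. Tripods come from Kapovich \cite{Ka}, who proved
that an unbounded space without large tripods is quasi-isometric to a ray or a
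line, using that a tube about a ray can be left only near its origin. See
\cite{GP} for related results up to quasi-isometry. That a shortest non-trivial
loop is isometrically embedded is classical in systolic geometry
(cf.\ \cite{Gr83}); Benjamini, Finucane and Tessera \cite{BFT} combined this
with the absence of tripods to study vertex transitive graphs. From \cite{CM}
we take Lemma \ref{L:plane}, and the use of Bochner's formula and telescoped
Poincar\'e inequalities for splitting maps. Completing $n-1$ splitting
directions by a Hodge dual, which is what removes the sectional curvature
hypothesis, is due to Kong and Zhu \cite[Section 4]{KZ}; compare
\cite[Proposition 3.1]{An}. Finally, \eqref{E:trace} is an easy case of a trace
inequality of Adams type \cite{Ad}. What we use of these ideas is proved below.

Section \ref{S:pre} states the quoted results. Section \ref{S:int} proves
Theorem \ref{T:int}. Section \ref{S:thin}, which can be read on its own,
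contains the metric argument, and Section \ref{S:large} deduces Theorem
\ref{T:main}.

\section{Preliminaries}\label{S:pre}

The letter $c$ stands for constants depending only on $n$ and $s$. A
\emph{segment}, \emph{ray} or \emph{line} is a distance preserving map from a
compact interval, $[0,\infty)$ or $\bb R$ respectively, or the image of such a
map. Pointed spaces always converge in the pointed Gromov--Hausdorff sense. By
Gromov's compactness theorem, pointed $n$-manifolds with $\Ric\ge-1$
subconverge to a proper geodesic space.

Write $A_tF(z):=\fint_{B_t(z)}F$. If $\Ric\ge-1$, $t\le3$ and $w$ is Lipschitz
on $B_t(z)$, then the Bishop--Gromov inequality and Buser's Poincar\'e
inequality \cite{Bu} give
\begin{equation}\label{E:PI}
\Vol(B_{2t}(z))\le c\,\Vol(B_t(z)),\qquad
\fint_{B_t(z)}|w-A_tw(z)|\le c\,t\,\big(A_t|\nabla w|^2(z)\big)^{1/2}.
\end{equation}

\begin{definition}[Regular balls and splitting maps]\label{D:reg}
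A ball $B_t(x)$ is \emph{$\delta$-regular} if its Gromov--Hausdorff distance
from the ball of radius $t$ in $\bb R^n$ is at most $\delta t$. A
\emph{$(k,\eta)$-splitting map} on $B_t(x)\subset M$ consists of harmonic
functions $u_1,\dots,u_k$ such that, for all $a,b$,
\[
|\nabla u_a|\le2,\qquad
\fint_{B_t(x)}|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|\le\eta,\qquad
t^2\fint_{B_t(x)}|\Hess\,u_a|^2\le\eta^2 .
\]
\end{definition}

We begin with the splitting theory of Cheeger and Colding. Item 1 below is
\cite[Theorem 6.64]{CC96}; for item 2 see \cite[Lemma 1.21]{CN}.

\begin{thm}\label{T:split}
Let $(M_j^n,p_j)\to(X,p)$, where $\Ric_{M_j}\ge-\delta_j$ and $\delta_j\to0$.
\begin{enumerate}
\item For every line in $X$ there is an isometry $X\cong\bb R\times Z$ taking
it to a fibre $\bb R\times\{z\}$.
\item If $X\cong\bb R^k\times Y$ and $\eta>0$, then $B_3(p_j)$ carries a
$(k,\eta)$-splitting map for all large $j$.
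\end{enumerate}
\end{thm}

The remaining two results enter Theorem \ref{T:main} only through condition
\ref{c3}. The first combines the fact that regularity passes to smaller balls
(\cite{Co}, \cite[Appendix 1]{CC97}) with the existence of splitting maps on
regular balls (see \cite[Theorem 4.11]{CJN} with $k=n$).

\begin{thm}\label{T:reg}
For each $\eta>0$ there is $\delta=\delta(n,\eta)\in(0,\eta]$ such that, if
$\Ric_M\ge-\delta$ and $B_{10}(x)\subset M^n$ is $\delta$-regular, then every
ball $B_t(y)$ with $\sd(x,y)+t\le3$ carries an $(n,\eta)$-splitting map.
\end{thm}

The second is the codimension two theorem of \cite[Section 6]{CC97}.

\begin{thm}\label{T:sing}
Let $(M_j^n,p_j)\to(X,p)$, where $\Ric_{M_j}\ge-1$ and
$\Vol(B_1(p_j))\ge v>0$. The points of $X$ having a tangent cone other than
$\bb R^n$ form a set of Hausdorff dimension at most $n-2$.
\end{thm}

\section{Integral estimates on scalar curvature}\label{S:int}

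Both parts of Theorem \ref{T:int} follow from the next lemma, in which $w$
measures how far the splitting directions are from being orthonormal.

\begin{lemma}\label{L:w}
Let $0<\eta\le1$ and $\Ric_M\ge-\eta$, and suppose that $B_3(x)$ carries a
$(k,\eta)$-splitting map. Let either $m=k$, or $k=n-1$ and $m=n$. Then there is
a locally Lipschitz function $w:B_3(x)\to[0,1]$ such that
\begin{equation}\label{E:w}
\fint_{B_2(x)}\Big(w+|\nabla w|^2+(1-w)|\R_m|\Big)\le c\,\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $V_a:=\nabla u_a$ for $a\le k$. If $m=k+1$, let $V_n$ be the vector field
whose contraction with a local volume form is
$du_1\wedge\dots\wedge du_{n-1}$. It is determined up to sign, which affects
none of the expressions below. It is divergence free because this form is
closed, it is orthogonal to $V_1,\dots,V_{n-1}$, and
$|V_n|^2=\det(\langle V_a,V_b\rangle)_{a,b<n}$. Thus in both cases
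$V_1,\dots,V_m$ are divergence free and bounded by $c$, and
\begin{equation}\label{E:V}
\fint_{B_3(x)}\|G-\mathrm{Id}\|\le c\,\eta,\qquad
\fint_{B_3(x)}|\nabla V_a|^2\le c\,\eta^2,
\end{equation}
where $G$ is their Gram matrix and $\|\cdot\|$ is the operator norm. Define
\[
w:=1\wedge\|G-\mathrm{Id}\| .
\]
As $|\nabla w|\le c\sum_a|\nabla V_a|$, the first two terms of \eqref{E:w} are
controlled by \eqref{E:V} and doubling.

For the third, let $S:=\Ric+\eta g\ge0$. We claim that
\begin{equation}\label{E:fan}
(1-w)|\R_m|\le m\eta+\sum_{a=1}^mS(V_a,V_a).
\end{equation}
This is clear where $w=1$. At any other point $G\ge(1-w)\mathrm{Id}>0$.
Transforming $(V_a)$ by an orthogonal matrix that diagonalizes $G$ does not
change the sum, and makes the vectors orthogonal with $|V_a|^2\ge1-w$. The
trace of $S$ on an $m$-plane is at least the sum of its $m$ smallest
eigenvalues, which is $\R_m+m\eta\ge0$. So the sum in \eqref{E:fan} is at least
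$(1-w)(\R_m+m\eta)$, and the claim follows from
$|\R_m|\le(\R_m+m\eta)+m\eta$.

For a divergence free field $V$, the Ricci identity reads
\[
\Ric(V,V)=\operatorname{div}(\nabla_VV)-\operatorname{tr}(\nabla V\circ\nabla V).
\]
Integrate this against a cut-off $\chi\in C_c^\infty(B_3(x);[0,1])$ with
$\chi=1$ on $B_2(x)$ and $|\nabla\chi|\le2$. By \eqref{E:V}, Cauchy--Schwarz
and doubling,
\[
\int_{B_2(x)}S(V_a,V_a)\le\int_{B_3(x)}
\Big(2|V_a||\nabla V_a|+|\nabla V_a|^2+\eta|V_a|^2\Big)
\le c\,\eta\,\Vol(B_2(x)).
\]
Together with \eqref{E:fan}, this bounds the third term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}]
\textbf{Proof of 1.} Fix $\eta\in(0,1]$. By Theorem \ref{T:split}, Lemma
\ref{L:w} applies at $p_j$ for large $j$. Since
$|\R_m|\wedge L\le(1-w)|\R_m|+Lw$, we obtain
$\limsup_j\fint_{B_1(p_j)}|\R_m|\wedge L\le c(1+L)\eta$. Let $\eta\to0$.

\textbf{Proof of 2.} Let $\eta\in(0,1]$, and take $\delta$ from Theorem
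\ref{T:reg}. Call a pair $(y,\rho)$ \emph{admissible} if $\rho>0$ and
$\sd(x,y)+3\rho\le3$, and set
\[
Q:=\sup_{(y,\rho)\text{ admissible}}\ \rho^{2s}\fint_{B_\rho(y)}|\R|^s .
\]
This is finite because $\R$ is bounded on $B_3(x)$. We shall show that
\begin{equation}\label{E:Q}
Q\le c\,\eta^s+c\sqrt\eta\,Q .
\end{equation}
For $\eta$ small in terms of $n,s,\epsilon$, this gives
$\fint_{B_1(x)}|\R|^s\le Q\le2c\,\eta^s\le\epsilon$, as required.

Fix an admissible $(y,\rho)$, and note that $(z,t)$ is admissible whenever
$\sd(y,z)\le3\rho/2$ and $t\le\rho/2$. Rescale the metric so that $\rho$
becomes $1$. This preserves the quantities in the supremum and, as $\rho\le1$,
the bound $\Ric\ge-\eta$. With $B:=B_1(y)$ and $\mu:=|\R|^s\,\Vol$ we now have
\[
\mu(B)\le Q\,\Vol(B),\qquad
\mu(B_t(z))\le Q\,t^{-2s}\,\Vol(B_t(z))\quad
\text{for }z\in B_{3/2}(y),\ t\le\tfrac12 .
\]
Balls of radius $t$ whose centres are less than $t$ apart have comparable
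volumes. Hence, for $F\ge0$ and $t\le1/2$, Fubini's theorem gives
\begin{equation}\label{E:fub}
\int_BA_tF\de\mu
\le c\int_{B_{3/2}(y)}F(z)\,\frac{\mu(B_t(z))}{\Vol(B_t(z))}\de\Vol(z)
\le c\,Q\,t^{-2s}\int_{B_2(y)}F .
\end{equation}
By Theorem \ref{T:reg}, Lemma \ref{L:w} applies to $B_3(y)$ with $k=m=n$; let
$w$ be the resulting function. By \eqref{E:PI},
$|A_{t/2}w-A_tw|\le c\,t\,(A_t|\nabla w|^2)^{1/2}$ on $B$. Summing over
$t=\frac12,\frac14,\dots$, we get
\[
w\le A_{1/2}w+c\sum_tt\,(A_t|\nabla w|^2)^{1/2}\qquad\text{on }B .
\]
Integrate against $\mu$, and use Cauchy--Schwarz, \eqref{E:fub} and
\eqref{E:w}:
\begin{equation}\label{E:trace}
\begin{split}
\int_Bw\de\mu&\le\int_BA_{1/2}w\de\mu
+c\sum_tt\,\mu(B)^{1/2}\Big(\int_BA_t|\nabla w|^2\de\mu\Big)^{1/2}\\
&\le c\,Q\,\Vol(B)\Big(\eta+\sqrt\eta\sum_tt^{1-s}\Big)
\le c\sqrt\eta\,Q\,\Vol(B).
\end{split}
\end{equation}
The series converges because $s<1$. Finally
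$|\R|^s\le\big((1-w)|\R|\big)^s+w|\R|^s$, so Jensen's inequality, \eqref{E:w}
and \eqref{E:trace} yield $\fint_B|\R|^s\le c\,\eta^s+c\sqrt\eta\,Q$. Taking
the supremum over admissible pairs proves \eqref{E:Q}.
\end{proof}

\begin{remark}\label{R:spindle}
The first assertion of \cite[Theorem 1.1]{CM} is worded with only $B_{10}(x)$
assumed close to a ball in $\bb R^k\times Y$. Under collapse this is not
enough. Consider the spindle $dt^2+a^2\cos^2(t/10)\,d\theta^2$, $|t|<5\pi$,
with its two tips rounded off convexly. As $a\to0$, a ball of radius $10$
centred on the equator converges to a ball in $\bb R$, whereas $\R_1=1/100$ on
it. This is why item 1 assumes that the whole limit splits. That is also the
situation in which \cite{CM} applies the estimate to prove Theorem
\ref{T:main}.
\end{remark}

\section{Metric spaces without tripods}\label{S:thin}

In this section $X$ is a proper geodesic space with more than one point. A
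\emph{foot} of $x$ on a closed set $K$ is a point of $K$ nearest to $x$.

\begin{definition}[Tripods, after \cite{Ka}]
Let $r>0$. An \emph{$r$-tripod} consists of a segment $\gamma:[-r,r]\to X$ and
a point $z$ with $\sd(z,\gamma)=\sd(z,\gamma(0))=r$. Its \emph{centre} is
$\gamma(0)$.
\end{definition}

A foot $o$ of $x$ is also a foot of every point on a segment from $o$ to $x$.
Looking at the point at distance $r$ from $o$, we see that if $X$ has no
$r$-tripod, then
\begin{equation}\label{E:foot}
\text{\parbox{0.8\textwidth}{$\sd(x,K)<r$ whenever some foot of $x$ on $K$ is
the midpoint of a segment of length $2r$ contained in $K$.}}
\end{equation}

Circles will be supplied by the following standard argument. Given a continuous
map $f:X\to\bb R/\lambda\bb Z$, the \emph{degree} of a loop $\alpha$ in $X$ is
the winding number of $f\circ\alpha$.

\begin{lemma}\label{L:sys}
Let $f:X\to\bb R/\lambda\bb Z$ be $1$-Lipschitz and zero outside a bounded set.
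If some loop of finite length has non-zero degree, then $X$ contains an
isometrically embedded circle of length at least $\lambda$.
\end{lemma}

\begin{proof}
A loop of non-zero degree meets the bounded set and has length at least
$\lambda$. Under uniform convergence the degree is eventually constant and the
length is lower semicontinuous. By the Arzel\`a--Ascoli theorem there is
therefore a shortest loop $\alpha$ of non-zero degree; parametrize it by arc
length. If $\alpha$ did not preserve distances, two of its points would be
joined by a segment shorter than both arcs between them. Closing up each arc
with this segment gives two loops shorter than $\alpha$ whose degrees add up to
that of $\alpha$. One of them has non-zero degree, contradicting minimality.
\end{proof}

The heart of the proof is the construction of such an $f$.

\begin{lemma}\label{L:key}
Suppose that $X$ has no $r$-tripod. Let $\gamma:[0,\ell]\to X$ be a segment,
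and let $x$ be at distance at most $\ell$ from both of its endpoints. If
$\sd(x,\gamma)>8r$, then $X$ contains an isometrically embedded circle of
length at least $4r$.
\end{lemma}

\begin{proof}
Note that $\ell>8r$. Let $\gamma(t_0)$ be a foot of $x$ on $\gamma$. By
\eqref{E:foot}, $t_0\notin[r,\ell-r]$, and after reversing $\gamma$ if
necessary we have $t_0<r$. Put $h:=\sd(\gamma(0),\cdot)$ and define
$f:X\to\bb R/4r\bb Z$ by
\[
U:=\{y:\ \sd(y,\gamma)<r,\ 2r<h(y)<6r\},\qquad
f:=\begin{cases}h-2r&\text{on }U,\\0&\text{elsewhere.}\end{cases}
\]
If $y\in\overline U$ has foot $\gamma(t)$, then $|t-h(y)|\le r$. So
$t\in[r,7r]\subset[r,\ell-r]$, and $\sd(y,\gamma)<r$ by \eqref{E:foot}. It
follows that $h\in\{2r,6r\}$ on $\partial U$, where the two formulas for $f$
therefore agree. Since a segment from $U$ to its complement meets
$\partial U$, the map $f$ is $1$-Lipschitz.

Consider a geodesic triangle with vertices $\gamma(t_0)$, $\gamma(\ell)$, $x$
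whose first side is $\gamma|_{[t_0,\ell]}$. Along that side $f$ winds exactly
once. The other two sides miss $U$:
\begin{itemize}
\item If $y\in U$ lay on the side from $\gamma(\ell)$ to $x$, then
\[
\sd(x,y)=\sd(x,\gamma(\ell))-\sd(y,\gamma(\ell))\le\ell-(\ell-h(y))<6r,
\]
which would give $\sd(x,\gamma)<7r$.
\item If $y\in U$ lay on the side from $x$ to $\gamma(t_0)$, then
$\gamma(t_0)$ would be a foot of $y$, which would give
$h(y)\le t_0+\sd(y,\gamma)<2r$.
\end{itemize}
So the triangle has degree one, and Lemma \ref{L:sys} applies.
\end{proof}

\begin{thm}\label{T:metric}
If $X$ has no $r$-tripod, there is a distance preserving map $\phi:I\to X$,
with $I$ a circle or a non-degenerate closed interval, such that
$\sd(x,\phi(I))\le8r$ for all $x\in X$.
\end{thm}

\begin{proof}
If $X$ contains an isometrically embedded circle $K$ of length at least $4r$,
then every arc of $K$ of length $2r$ is a segment, so $\sd(\cdot,K)<r$ by
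\eqref{E:foot} and we are done.

Otherwise, fix $p\in X$, and for $j\ge1$ let $\gamma_j:[a_j,b_j]\to X$ be a
segment joining two points of the compact ball $\overline B_j(p)$ at maximal
distance. By Lemma \ref{L:key}, all of $\overline B_j(p)$ lies within $8r$ of
$\gamma_j$. In particular we may arrange that $0\in[a_j,b_j]$ and
$\sd(p,\gamma_j(0))\le8r$. Extend $\gamma_j$ to $\bb R$ by constants. Along a
subsequence, $a_j\to a$ and $b_j\to b$ in $[-\infty,\infty]$, and $\gamma_j$
converges locally uniformly to a map $\phi$. The lengths $b_j-a_j$ are positive
and non-decreasing, so $I:=[a,b]\cap\bb R$ is non-degenerate, and $\phi$
preserves distances on $I$. Given $x\in X$, for large $j$ there is
$t_j\in[a_j,b_j]$ with $\sd(x,\gamma_j(t_j))\le8r$. As
$|t_j|\le\sd(p,x)+16r$, these parameters subconverge to some $t\in I$, and
$\sd(x,\phi(t))\le8r$.
\end{proof}

\begin{remark}
A space that is $(R,D)$-thin in the sense of \cite{CM} has no $r$-tripod with
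$r>R$. Thus Theorem \ref{T:metric} recovers the main result of
\cite[Section 4]{CM}, with $9R$ in place of $200R$.
\end{remark}

\section{Large scale geometry: proof of Theorem \ref{T:main}}\label{S:large}

It remains to exclude large tripods. The link with Theorem \ref{T:int} is the
following observation from \cite[Section 5.1]{CM}.

\begin{lemma}\label{L:plane}
Suppose that $M_j^n$ has $\Ric\ge-1/j$ and contains a $j$-tripod. Then, along a
subsequence and for suitable $p_j\in M_j$, the spaces $(M_j,p_j)$ converge to a
product $\bb R^2\times Y$.
\end{lemma}

\begin{proof}
Based at the centres of the tripods, the $M_j$ subconverge to a space $X$
containing a line $\gamma$ and a ray $\sigma$ with $\sd(\sigma(t),\gamma)=t$.
By Theorem \ref{T:split}, $X=\bb R\times Z$ with $\gamma$ a fibre, so $Z$ is
unbounded. Let $z_i$ be the midpoint of a segment of length $i$ in $Z$. The
spaces $(X,(0,z_i))$ subconverge to $X'=\bb R\times Z'$, where $Z'$ contains a
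line $\beta$. By a diagonal argument, $X'$ is a limit of a subsequence of the
$M_j$ with new base points.

Applying Theorem \ref{T:split} to the line $\{0\}\times\beta$ gives a second
splitting $X'\cong\bb R\times W$. The $\bb R$-coordinate of the first splitting
is affine along each fibre $\bb R\times\{w\}$. It is also bounded there, since
the fibre is parallel to $\{0\}\times\beta$, and hence it is constant. So
$\{0\}\times Z'$ is a union of such fibres, that is, $Z'\cong\bb R\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
It suffices to find $j\ge1$ such that no $n$-manifold with $\Ric\ge-1/j$
satisfying \ref{c1}, \ref{c2} or \ref{c3} contains a $j$-tripod. Theorem
\ref{T:metric} then gives the result with $\delta=1/j$ and $C=9j$.

Suppose there is a counterexample $M_j$ for each $j$. Passing to a subsequence,
we may assume that they all satisfy the same condition and, by Lemma
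\ref{L:plane}, that $(M_j,p_j)\to(X,p)$ with $X=\bb R^2\times Y$. Item 1 of
Theorem \ref{T:int}, with $k=2$, immediately rules out \ref{c1} and \ref{c2}.

Assume \ref{c3}. The set of points of $X$ having a tangent cone other than
$\bb R^3$ is invariant under translations of $\bb R^2$. By Theorem \ref{T:sing}
it has dimension at most one, so it is empty. Fix $q\in(s,1)$, and let
$\delta_0:=\delta(3,q,1)$ be given by item 2 of Theorem \ref{T:int}. By
compactness, $\overline B_1(p)$ is covered by balls
$B_{\rho_1}(z_1),\dots,B_{\rho_N}(z_N)$ such that $\rho_i\le1$ and
$B_{10\rho_i}(z_i)$ is $\delta_0/2$-regular. Choose $z_{ij}\in M_j$ converging
to $z_i$. For large $j$, the balls $B_{\rho_i}(z_{ij})$ cover $B_1(p_j)$, and
the balls $B_{10\rho_i}(z_{ij})$ are $\delta_0$-regular. Item 2, rescaled, and
Bishop's volume bound give
\[
\fint_{B_1(p_j)}|\R|^q\le\frac1v\sum_{i=1}^N\rho_i^{-2q}\,
\Vol(B_{\rho_i}(z_{ij}))\le\frac{cN}{v}.
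\]
For every $T>0$ we have $|\R|^s\le(|\R|\wedge T)^s+T^{s-q}|\R|^q$. The average
of the first summand over $B_1(p_j)$ tends to zero, by item 1 and Jensen's
inequality. Hence \ref{c3} implies $\epsilon\le T^{s-q}cN/v$ for every $T>0$,
which is false for large $T$.
\end{proof}

\end{document}
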